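\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\len}[1]{\Vert #1\Vert}

\begin{document}

\title{A sharp logarithm law for excursions of generic geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be any nontrivial subgroup of a non-elementary, irreducible right-angled Artin group. We show that the maximal excursion in $H$ of a uniformly random element of length $n$ is asymptotic to $\log n/\log(\lambda/\lambda_H)$, where $\lambda$ and $\lambda_H$ are the growth rates of the group and of the subgroup. For flats, and for all proper special subgroups, we also find the asymptotic distribution, with explicit constants.

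The logarithm law extends to acylindrically hyperbolic groups with arbitrary finite generating sets, under a mild regularity condition on $H$, once cosets are thickened by $o(\log n)$.
\end{abstract}

\maketitle

\section{introduction}

A typical element of a finitely generated group $G$ can be produced either by a random walk or by counting. This paper concerns the second model. Fix a finite symmetric generating set $S$, with word length $\len{\cdot}$, word metric $d$, spheres $S_n$ and balls $B_n$. The \emph{counting measure} $P_n$ is the uniform probability on $S_n$, and $g_n$ denotes a random element with law $P_n$.

We ask how far a geodesic from $1$ to $g_n$ travels along a single coset of a subgroup. This is the analogue for groups of the cusp excursions in Sullivan's logarithm law \cite{Su}. The next definition is due to Qing and Tiozzo \cite{QT} for $K=0$, and to Chawla, Choi and Tiozzo \cite{CCT} in general.

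\begin{definition}
Let $H<G$ and $K\ge 0$. The \emph{excursion} of a geodesic $\gamma$, viewed as a set of vertices of the Cayley graph, is
$$\cE_{H,K}(\gamma):=\max_{t\in G}\operatorname{diam}(\gamma\cap tHB_K).$$
We write $\cE_{H,K}(g)$ and $\cE^{\min}_{H,K}(g)$ for its maximum and minimum over the geodesics from $1$ to $g$, and we set $\cE_H:=\cE_{H,0}$.
\end{definition}

The answer will be given in terms of
$$\lambda:=\lim_{m\to\infty}|B_m|^{1/m},\qquad \lambda_H:=\limsup_{m\to\infty}|H\cap B_m|^{1/m},\qquad \alpha_H:=\frac1{\log(\lambda/\lambda_H)},$$
where $\alpha_H=\infty$ if $\lambda_H=\lambda$.

Let $\A(\Gamma)$ be a right-angled Artin group with its standard generators. Assume that it is \emph{non-elementary} and \emph{irreducible}: $\Gamma$ has at least two vertices and the opposite graph $\Gamma^{op}$ is connected. If $H\cong\Z^k$ is generated by a clique, the main theorem of \cite{QT} places $\cE_H(g_n)/\log n$ asymptotically between $1/\log\lambda$ and $k/\log\lambda$. We show that this ratio has a limit for every subgroup, whether or not it is abelian, undistorted or finitely generated.

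\begin{introthm}\label{T:raag}
Let $H$ be a nontrivial subgroup of a non-elementary, irreducible right-angled Artin group. Then
$$\frac{\cE_H(g_n)}{\log n}\to\alpha_H\qquad\text{in probability.}$$
\end{introthm}

For flats the limit is therefore $1/\log\lambda$, whatever the rank. The rank appears in the second term. To state this, recall that $c_\Gamma:=\lim|S_n|/\lambda^n$ exists and is positive \cite{GTT}.

\begin{introthm}\label{T:gumbel}
Let $\A(\Gamma)$ be non-elementary and irreducible, and let $H=\A(\Lambda)$ for a nonempty proper induced subgraph $\Lambda$. Let $s$ be the number of irreducible factors of $H$ with growth rate $\lambda_H$. Then $\lambda_H<\lambda$, and for the constant $\kappa_H>0$ given by \eqref{E:kappa},
$$\sup_{E=1,2,\dots}\Big|P_n(\cE_H<E)-\exp\big(-\kappa_H\,n\,E^{s-1}(\lambda_H/\lambda)^E\big)\Big|\to0 .$$
In particular, $\cE_H(g_n)-\alpha_H\big(\log n+(s-1)\log\log n\big)$ is tight. If $\Lambda$ is a clique with $k$ vertices, then $s=k$, $\lambda_H=1$ and
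$$\kappa_H=\frac{2^kc_\Gamma}{(k-1)!}\,\frac{\lambda}{\lambda-1}\Big(\frac{\lambda-1}{\lambda+1}\Big)^{2k}p\Big(\frac{-2}{\lambda+1}\Big),$$
where $p$ is the clique polynomial of the link of $\Lambda$.
\end{introthm}

\textbf{Example.} For $G=\Z\star\Z^2$ one has $\lambda=2+\sqrt5$ and $c_\Gamma=1+1/\sqrt5$. The longest excursion in a plane satisfies, uniformly in $E\ge1$,
$$P_n(\cE_{\Z^2}<E)=\exp\Big(-\big(2-\tfrac2{\sqrt5}\big)\,nE\,(\sqrt5-2)^E\Big)+o(1).$$

\smallskip
For $k=1$, Theorem \ref{T:gumbel} shows that $P_n(\cE_H\le\log n/\log\lambda)$ stays bounded away from $1$. So in that case the upper constant stated in the 2018 version of \cite{QT} has to be increased by an arbitrary $\epsilon>0$.

Theorem \ref{T:raag} is an instance of a law which holds far beyond right-angled Artin groups. Call $H$ \emph{regular} if it contains an infinite finitely generated subgroup and the $\limsup$ defining $\lambda_H$ is a limit.

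\begin{introthm}\label{T:general}
Let $G$ be an acylindrically hyperbolic group with any finite symmetric generating set $S$. There is a sequence $K^0_n=o(\log n)$ such that, for every regular subgroup $H$ and every sequence $K_n\ge K_n^0$ with $K_n=o(\log n)$,
$$\frac{\cE_{H,K_n}(g_n)}{\log n}\to\alpha_H\qquad\text{and}\qquad\frac{\cE^{\min}_{H,K_n}(g_n)}{\log n}\to\alpha_H$$
in probability. Moreover:
\begin{enumerate}
\item if the Cayley graph has a strongly contracting element, $K_n^0$ can be taken constant;
\item if $G$ is an irreducible graph product and $S$ is a union of generating sets of the vertex groups, then also $\cE_H(g_n)/\log n\to\alpha_H$ in probability.
\end{enumerate}
For an infinite subgroup which is not regular, $\alpha_H$ is still an asymptotic upper bound in probability, and the convergence holds along a subsequence.
\end{introthm}

Regularity is automatic in many groups (Lemma \ref{L:regular}). For instance:

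\begin{introcor}\label{C:mcg}
The two limits in Theorem \ref{T:general} hold for every infinite subgroup and every finite symmetric generating set of the mapping class group of a closed orientable surface of genus at least $2$.
\end{introcor}

The closest earlier result is \cite[Theorem 1.3]{CCT}. It assumes that $H$ is coarsely geodesically connected and that the Cayley graph has a strongly contracting element which is strongly independent of $H$. It then bounds $\cE_{H,K}(g_n)/\log n$ between two unspecified constants, with a polynomial error probability. Theorem \ref{T:general} identifies the constant and needs none of these hypotheses, although we do not pursue error rates. One question remains: we do not know whether $K_n^0$ can be taken bounded when there is no strongly contracting element.

Excursions of random walks are treated in \cite{ST}. For geodesic flows, logarithm laws governed by a difference of critical exponents were proved by Hersonsky and Paulin \cite{HP}; see also \cite{BZ}. An extreme value law for quotients of trees is in \cite{KL}.

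The proof of the lower bound is an insertion argument in the tradition of Kesten's pattern theorem \cite{Ke}, which was applied to contracting elements in \cite{Ya,CCT}. To obtain the exact constant we insert a single pattern, chosen among \emph{all} the elements of $H$ of a given length. Section \ref{S:count} reduces the problem to finding many places where this can be done. Section \ref{S:sites} finds them; without contraction, this rests on a maximal inequality and on the tracking estimate of Lemma \ref{L:track}. Theorems \ref{T:raag} and \ref{T:general} follow in Section \ref{S:proof}. In Section \ref{S:series} we prove Theorem \ref{T:gumbel} by combining a renewal decomposition with the method of \cite{QT}, which follows the smallest pole of a truncated growth series.

\section{background}

\subsection{Acylindrically hyperbolic groups}
Throughout, $G$ is acylindrically hyperbolic. Paths and geodesics are edge paths in the Cayley graph of $(G,S)$, unless we say otherwise. The letter $C$ denotes constants which depend only on $G$ and $S$, and in Section \ref{S:series} also on $\Lambda$. Since $G$ is non-amenable, $|B_n|\le C|S_n|$, and so
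\begin{equation}\label{E:ball}
|B_{n+j}|\le C|B_j||S_n|.
\end{equation}
By submultiplicativity, $|B_m|\ge\lambda^m$.

By \cite[Theorems 1.1 and 1.2]{Os}, $G$ has a possibly infinite generating set whose Cayley graph $X$ is hyperbolic, such that the action on $X$ is acylindrical and has infinitely many independent loxodromic elements. We add $S$ to this set, so that the metric $\rho$ of $X$ satisfies $\rho\le d$. \emph{Acylindricity} means that for each $\epsilon$ there are $L_\epsilon,N_\epsilon$ such that, if $\rho(x,y)\ge L_\epsilon$, then at most $N_\epsilon$ elements move both $x$ and $y$ by at most $\epsilon$.

Gromov products $(x\cdot y)_w$ always refer to $\rho$, and $(x\cdot y):=(x\cdot y)_1$. They change by at most $1$ when $x$ moves along an edge, and $(x\cdot z)_y+(y\cdot z)_x=\rho(x,y)$. Let $\delta$ be the constant in the four-point inequality $(x\cdot y)_w\ge\min\{(x\cdot z)_w,(z\cdot y)_w\}-\delta$. Thus
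\begin{equation}\label{E:hyp}
(x\cdot y)_w\le a\ \text{ and }\ (y\cdot z)_w>a+\delta\quad\Longrightarrow\quad(x\cdot z)_w\le a+\delta .
\end{equation}

Take five independent loxodromic elements. Powers of two different ones have bounded Gromov products. Hence there is $\delta_1$ such that, for any positive powers $f_1,\dots,f_5$ of these elements and any $x\in G$,
\begin{equation}\label{E:conn}
\max\{(x\cdot f_i),(x\cdot f_i^{-1})\}>\delta_1\quad\text{for at most one index }i.
\end{equation}
Put $\delta_2=\delta_1+\delta$ and $\delta_3=\delta_2+\delta$. We fix powers with $\rho(1,f_i)>\max\{L_{4\delta_2},\delta_1+2\delta_3\}$ and call them \emph{connectors}.

\subsection{Graph products and right-angled Artin groups}
In a graph product over a finite graph $\Gamma$, the groups of adjacent vertices commute. Our vertex groups are nontrivial and finitely generated, and $S$ is a union of generating sets for them. \emph{Irreducible} means that $\Gamma^{op}$ is connected and has at least two vertices. Such a product is virtually cyclic or acylindrically hyperbolic \cite{MO}. In particular, non-elementary irreducible right-angled Artin groups are acylindrically hyperbolic.

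We recall the normal form \cite{Gr,HM}. A \emph{syllable} is a nontrivial element of a vertex group. A product of syllables is \emph{reduced} if no two syllables with the same vertex can be brought together by commutations. Every $g$ has a reduced expression, unique up to commutations. The geodesic words for $g$ are obtained by spelling each syllable geodesically and then commuting letters with adjacent vertices.

Order the syllables by the transitive closure of the following relation: $x\prec y$ if $x$ comes before $y$ and their vertices are not adjacent (for example, equal). Every geodesic word respects this order. The vertices of the minimal syllables are called \emph{initial}, and those of the maximal syllables \emph{terminal}. Each of these two sets is a clique. So, in the irreducible case, some vertex is not initial and some vertex is not terminal.

\subsection{Growth of subgroups}
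A group has \emph{rapid decay} if there is a polynomial $p$ such that $\Vert\phi*\psi\Vert_2\le p(m)\Vert\phi\Vert_2\Vert\psi\Vert_2$ for all finitely supported functions $\phi,\psi$ with $\phi$ supported in $B_m$. This property does not depend on $S$. It holds for right-angled Artin groups \cite{CR} and for mapping class groups \cite{BM}. For finitely generated subgroups of right-angled Artin groups, part (1) below is due to Schesler \cite{Sc}.

\begin{lemma}\label{L:regular}
\textup{(1)} If $G$ has rapid decay, then $|H\cap B_m|^{1/m}$ converges for every subgroup $H$.

\textup{(2)} If $H$ is regular, then as $x\to\infty$ one can choose integers $m\sim x$ with
\begin{equation}\label{E:rich}
|H\cap S_m|\ge\lambda_H^m\,e^{-o(m)}.
\end{equation}
For any infinite $H$, \eqref{E:rich} holds along some sequence $m\to\infty$.
\end{lemma}

\begin{proof}
(1) For $U\subseteq B_m$ and $V$ finite, Cauchy--Schwarz applied to $1_U*1_V$ gives Sapir's inequality $|UV|\ge|U||V|/p(m)^2$ \cite[Proposition 4.1]{Sa}. Hence $|H\cap B_{jm}|\ge(|H\cap B_m|/p(m)^2)^j$. So the lower limit is at least $(|H\cap B_m|/p(m)^2)^{1/m}$ for every $m$, and therefore at least the upper limit.

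(2) If $\lambda_H=1$, use that the lengths of the elements of an infinite finitely generated subgroup have bounded gaps. If $\lambda_H>1$, choose $m\le x$ maximizing $|H\cap S_m|$. Then $\lambda_H^{x-o(x)}\le|H\cap S_m|\le\lambda_H^{m+o(m)}$, which forces $m\sim x$. Finally, $\limsup|H\cap S_m|^{1/m}=\lambda_H$ whenever $H$ is infinite.
\end{proof}

\section{Counting geodesics with a given pattern}\label{S:count}

A path \emph{passes $K$-close to} a pair $(x,y)$ if it comes within $d$-distance $K$ of $x$ and, at the same time or later, within $d$-distance $K$ of $y$. It \emph{$K$-contains} $h$ if it passes $K$-close to $(t,th)$ for some $t\in G$. We call $h$ a \emph{factor} of $g$ if some geodesic from $1$ to $g$ $0$-contains $h$. Equivalently, $g=uhv$ with $\len g=\len u+\len h+\len v$. Thus $\cE_H(g)$ is the greatest length of a factor of $g$ lying in $H$.

\subsection{The upper estimate}
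Pure exponential growth is not known in our generality. We replace it by the following form of Schesler's linear ambiguity bound \cite{Sc}.

\begin{lemma}\label{L:pairs}
For $n,j\ge0$, at most $C(j+1)|S_n|$ pairs $(u,v)$ satisfy $\len u+\len v\le n$ and $\rho(1,u)\le j$.
\end{lemma}

\begin{proof}
By \eqref{E:conn}, each pair has a connector $f$ with $(u^{-1}\cdot f),(f^{-1}\cdot v)\le\delta_1$. Put $g'=ufv\in B_{n+C}$. By \eqref{E:ball}, it suffices to bound by a constant the number of pairs with given $g'$, $f$ and $\rho(1,u)$.

Since $(f\cdot fv)=\rho(1,f)-(f^{-1}\cdot v)>\delta_2$, \eqref{E:hyp} gives $(1\cdot g')_u\le\delta_2$. Symmetrically, $(1\cdot g')_{uf}\le\delta_2$. Now if $(1\cdot g')_x$ and $(1\cdot g')_{x'}$ are at most $\delta_2$, the four-point inequality gives
$$\rho(x,x')\le|\rho(1,x)-\rho(1,x')|+2\delta_2+2\delta .$$
If $(u',v')$ has the same data as $(u,v)$, then $|\rho(1,uf)-\rho(1,u'f)|\le2\delta_1$. So $u'u^{-1}$ moves both $u$ and $uf$ by at most $4\delta_2$, and there are at most $N_{4\delta_2}$ choices of $u'$.
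\end{proof}

\begin{proposition}\label{P:upper}
For $W\subseteq S_m$ and $m\le n$,
$$P_n(g\text{ has a factor in }W)\le C(n+1)(m+1)|W|\lambda^{-m}.$$
\end{proposition}

\begin{proof}
By Lemma \ref{L:pairs}, there are at most $C(n+1)|S_{n-m}||W|$ such elements. The same lemma, with $j=m$, gives $\lambda^m|S_{n-m}|\le|B_m||S_{n-m}|\le C(m+1)|S_n|$.
\end{proof}

\subsection{The lower estimate}
Fix a constant $D$. In each application it will depend only on $G$ and $S$.

\begin{definition}
Let $W\subseteq S_m$, and let $u$ be a vertex of a geodesic from $1$ to $g=uv\in S_n$. We call $u$ a \emph{$(W,K)$-site} if for each $h\in W$ there are $f,f'\in B_D$ with the following property: every path from $1$ to $ufhf'v$ of length at most $n+m+\len f+\len{f'}$ passes $K$-close to $(uf,ufh)$.
\end{definition}

\begin{proposition}\label{P:lower}
Let $W\subseteq S_m$ be nonempty and $N>0$. Let $\Omega$ be the set of $g\in S_n$ for which some geodesic from $1$ to $g$ has at least $N$ $(W,K)$-sites and $K$-contains no element of $W$. Then
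$$P_n(\Omega)\le C\,(m+K+1)^2|B_K|^2\,\frac{|B_m|}{N|W|}.$$
\end{proposition}

\begin{proof}
Choose such a geodesic $\gamma_g$ for each $g\in\Omega$. There are at least $|\Omega|N|W|$ triples $(g,u,h)$, where $u$ is a site of $\gamma_g$ and $h\in W$. Send each of them to $(g',f,f')$, where $f,f'$ are as in the definition and $g'=ufhf'v$. By \eqref{E:ball}, the image has at most $C|B_m||S_n|$ elements. It remains to bound the fibres.

Fix a triple $(g_1,u_1,h_1)$ in the fibre over $(g',f,f')$. Inserting geodesic words for $f,h_1,f'$ into $\gamma_{g_1}$ at $u_1$ produces a path $q$ from $1$ to $g'$ of length $n+m+\len f+\len{f'}$. Let $(g,u,h)$ be any triple in the same fibre. Since $u$ is a site, $q$ is $K$-close to $uf$ and $ufh$ at some times $s\le s'$.

Both $uf$ and $ufh$ lie within $m+D$ of $u$ and of $ufhf'$. Comparing with the two ends of $q$, we see that $s$ and $s'$ differ from $\len u$ by at most $J:=2m+3D+K$. Hence $s'-s\le2J$.

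Outside the time interval $[\len{u_1},\len{u_1}+m+2D]$, the path $q$ consists of two translated pieces of $\gamma_{g_1}$. Since $\gamma_{g_1}$ does not $K$-contain $h$, the interval $[s,s']$ must meet this time interval. So $s,s'\in[\len{u_1}-2J,\len{u_1}+3J]$. This leaves at most $(5J+1)|B_K|$ possibilities for each of $uf$ and $ufh$. These two points determine $u$, $h$ and $v$, and hence the triple.
\end{proof}

\section{Construction of sites}\label{S:sites}

\subsection{Graph products}\label{S:gp}
Let $G$ be an irreducible graph product. Choose a nontrivial generator $s_b\in S$ at each vertex $b$, and fix a vertex $a$. For each $b$ choose a walk $b=b_1,\dots,b_l,a$ in $\Gamma^{op}$ such that $b_1,\dots,b_l$ exhaust the vertices. Put
$$e_b:=s_{b_1}\cdots s_{b_l},\qquad\bar e_b:=s_{b_l}\cdots s_{b_1}.$$
The syllables of $e_bs_a\bar e_{b'}$ form a chain, and every vertex occurs on both sides of the middle syllable. This has two consequences.
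\begin{enumerate}
\item[(a)] If $b$ is not terminal for $x$ and $b'$ is not initial for $y$, then $x\,e_bs_a\bar e_{b'}\,y$ is reduced, when $x$ and $y$ are written in reduced form.
\item[(b)] In a reduced expression containing $e_bs_a\bar e_{b'}$ as consecutive syllables, the middle syllable $s_a$ is comparable with all the others. So all geodesics with the same endpoints traverse the corresponding edge.
\end{enumerate}

\begin{proposition}\label{P:gp}
For an irreducible graph product and nonempty $W\subseteq S_m$,
$$P_n(g\text{ has no factor in }W)\le C(m+1)^2\frac{|B_m|}{n|W|}.$$
\end{proposition}

\begin{proof}
For $h\in W$, choose $b'$ not terminal for $h$, and then $b$ not initial for $he_{b'}$. Put $\hat h=\bar e_bhe_{b'}$. Keeping only the most frequent pair $(b,b')$, we obtain a set $\hat W$ of at least $|W|/C$ elements $\hat h$, all of the same length $\hat m\le m+C$.

Let $u$ be any vertex of a geodesic from $1$ to $g=uv$. Choose $b_-$ not terminal for $u$ and $b_+$ not initial for $v$, and put $f=e_{b_-}s_a$ and $f'=s_a\bar e_{b_+}$. By (a), $\,he_{b'}f'v$ is reduced, and its initial vertices are those of $he_{b'}$. By (a) again, $uf\hat hf'v$ is reduced. Its length is therefore $n+\hat m+\len f+\len{f'}$. Paths of at most this length are geodesics, and by (b) they pass through $uf$ and then $uf\hat h$.

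Thus all $n+1$ vertices are $(\hat W,0)$-sites. If $\hat h$ is a factor of $g$, then so is $h$. Now apply Proposition \ref{P:lower}.
\end{proof}

\subsection{Strongly contracting elements}
An element $\phi$ is \emph{strongly contracting} if $k\mapsto\phi^k$ is a quasi-isometric embedding and all geodesics far enough from $\langle\phi\rangle$ have uniformly bounded nearest-point projection to it. We use the following standard facts \cite[\S2]{Ya}, \cite[\S\S2--3]{CCT}. If $G$ has such an element, it has three, $\phi_1,\phi_2,\phi_3$, such that for some $C_0$ the $\langle\phi_i\rangle$-equivariant nearest-point projections $\pi_i$ to $Y_i=\langle\phi_i\rangle$ satisfy:
\begin{enumerate}
\item[(i)] $d(\pi_ix,\pi_iy)\le d(x,y)+C_0$;
\item[(ii)] if $d(\pi_ix,\pi_iy)>C_0$, then $d(x,y)\ge d(x,Y_i)+d(y,Y_i)-C_0$;
\item[(iii)] for each $x$, at most one $i$ has $\len{\pi_ix}>C_0$.
\end{enumerate}

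\begin{proposition}\label{P:contr}
If the Cayley graph has a strongly contracting element, there are $D$ and $K$ such that every vertex of every geodesic from $1$ is an $(S_m,K)$-site for all $m$.
\end{proposition}

\begin{proof}
Fix a power of each $\phi_i$ of length greater than $5C_0+1$, and let $D$ bound these lengths. Put $C_1=10C_0+2$. We first prove a variant of Yang's extension lemma \cite{Ya}: for all $x,y$ there is $f\in B_D$ such that every path $q$ from $1$ to $xfy$ has a vertex $w$ with
\begin{equation}\label{E:ext}
\operatorname{length}(q)\ge\len x+\len y+2d(w,xf)-C_1 .
\end{equation}
By (iii), choose $i$ with $\len{\pi_i(x^{-1})},\len{\pi_iy}\le C_0$, and let $f$ be the fixed power of $\phi_i$. Translate $q$ so that it runs from $x^{-1}$ to $fy$. Let $w$ be its first vertex with $d(\pi_iw,\pi_i(fy))\le2C_0+1$. By (i), $\pi_iw$ is more than $C_0$ away from the projections of both endpoints. By (ii), the length of $q$ is at least $\len x+\len y+2d(w,Y_i)-4C_0$. Since $d(w,f)\le d(w,Y_i)+3C_0+1$, this proves \eqref{E:ext}.

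Given $u,h,v$ with $h\in S_m$, choose $f'$ for the pair $(h,v)$ and then $f$ for $(u,hf'v)$. By \eqref{E:ext}, $\len{hf'v}\ge m+\len v-C_1$. So a path $q$ from $1$ to $ufhf'v$ of length at most $\len u+\len v+m+2D$ has a vertex $w$ within $K_1=D+C_1$ of $uf$. Go geodesically from $uf$ to $w$ and then follow $q$. The resulting path has length at most $m+\len v+3D+2K_1$. By \eqref{E:ext} for $(h,v)$, it comes within a bounded distance of $ufhf'$. Hence $q$ passes $K$-close to $(uf,ufh)$ for a uniform $K$.
\end{proof}

\subsection{Arbitrary generating sets}
Now a geodesic may avoid the connectors, and it may backtrack in $X$. Nevertheless, sites are abundant. Here $D$ is the largest word length of a connector.

\begin{proposition}\label{P:sites}
\textup{(1)} For $\theta>0$, $\ \limsup_nP_n(\rho(1,g)<\theta n)\le C\theta$.

\textup{(2)} For $\theta,\eta\in(0,1]$ there is $R(\theta,\eta)$ with the following property. If $g\in S_n$ and $\rho(1,g)\ge\theta n$, then every geodesic from $1$ to $g$ has at least $\theta n/2$ vertices which are $(S_m,\eta m+R(\theta,\eta))$-sites for all $m$.
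\end{proposition}

Ding and Yang \cite{DY} prove a stronger, exponential form of (1), following work of Choi \cite{Cho}. We include a short proof of what we need. The basic tool is that two paths which cross the same stretch of $X$ quickly must be close in $G$. The same use of acylindricity underlies the divergence estimates of \cite{Si,GS}.

\begin{lemma}\label{L:cross}
There is an integer $L\ge\delta_3+3$ such that for each $M$ there is $R_M$ with the following property. Suppose that $s\ge0$ is an integer, $d(x,x'),d(y,y')\le M$, and
$$(x\cdot z),(y\cdot z)\le s+1,\qquad(x'\cdot z),(y'\cdot z)\ge s+L.$$
Then $d(x,y)\le R_M$.
\end{lemma}

\begin{proof}
On an $X$-geodesic from $1$ to $z$, let $o$ and $o'$ be the vertices at distance $s+1$ and $s+L$ from $1$. The four-point inequality gives $(x\cdot x')_o,(x\cdot x')_{o'}\le3\delta$. So $o$ and $o'$ lie within some $\epsilon=\epsilon(\delta)$ of vertices of any $X$-geodesic from $x$ to $x'$, and likewise for $y,y'$. Take $L\ge L_{4\epsilon}+2\epsilon+1$.

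Fix an $X$-geodesic from $1$ to each element of $B_M$, and let $F$ be the finite set of all their vertices. There are $a,a',b,b'\in F$ such that $xa,yb$ are $\epsilon$-close to $o$ in $X$, and $xa',yb'$ are $\epsilon$-close to $o'$. Then $k=x^{-1}y$ satisfies
$$\rho(a,kb)\le2\epsilon,\qquad\rho(a',kb')\le2\epsilon,\qquad\text{while }\rho(a,a')\ge L_{4\epsilon}.$$
If $k_1$ satisfies the same two inequalities, then $k_1k^{-1}$ moves $a$ and $a'$ by at most $4\epsilon$. So each quadruple $(a,a',b,b')$ allows finitely many $k$, and $x^{-1}y$ lies in a finite set depending only on $M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:sites}(1)]
We claim that, for large $n$, every vertex $x$ of a geodesic from $1$ to $g\in S_n$ has $(1\cdot g)_x<\theta n$. Suppose not, and put $J=\lfloor\theta n/L\rfloor$. Follow the two halves of the geodesic away from $x$. For $k\le J$, let $\tau_k$ and $\tau'_k$ be the first times at which the function $y\mapsto(y\cdot g)_x$ reaches $kL$ on each half.

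Let $M=4L/\theta$. At most $n/M$ indices $k<J$ have $\tau_{k+1}-\tau_k>M$ or $\tau'_{k+1}-\tau'_k>M$. So for large $n$ some $k\in[J/2,J)$ has neither. By Lemma \ref{L:cross}, the two points at times $\tau_k$ and $\tau'_k$ are within $R_M$ of each other. But their distance is $\tau_k+\tau_k'\ge JL$, which is impossible for large $n$. This proves the claim.

Thus, if $\rho(1,g)<\theta n$, all $n+1$ vertices $u$ of a geodesic to $g$ satisfy $\rho(1,u)\le\rho(1,g)+(1\cdot g)_u\le2\theta n$. Lemma \ref{L:pairs}, applied to the pairs $(u,u^{-1}g)$, bounds the number of such $g$ by $C(2\theta n+1)|S_n|/(n+1)$.
\end{proof}

Call a geodesic $(y_0,\dots,y_l)$ \emph{$A$-steady} if
$$\max_{i\le t}\,(y_i\cdot y_l)_{y_0}\ge t/A-2\qquad\text{for }t=0,\dots,l.$$
The error in the next lemma does not depend on the lengths of $u$ and $v$, which is what makes it usable at scale $\log n$.

\begin{lemma}\label{L:track}
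For $A\ge1$ and $\eta>0$ there is $R$ with the following property. Suppose there are $A$-steady geodesics from $u$ to $1$ and from $1$ to $v$, and that
$$(u^{-1}\cdot y)\le\delta_2,\qquad(y^{-1}\cdot v)\le\delta_2,\qquad\rho(1,y)>2\delta_3 .$$
Then, for $\ell\ge0$, every path $q$ from $1$ to $g'=uyv$ of length at most $\len u+\len v+\ell$ passes $(\eta\ell+R)$-close to $(u,uy)$.
\end{lemma}

\begin{proof}
Put $\pi^-(x)=(x\cdot1)_u$ and $\pi^+(x)=(x\cdot g')_{uy}$. If $\pi^-(x)>\delta_3$, then $(x\cdot uy)_u\le\delta_3$ by \eqref{E:hyp}, and so $\rho(x,uy)>\rho(x,u)$. Symmetrically, $\pi^+(x)>\delta_3$ gives the opposite inequality. So the two cannot hold together.

Next, $(g'\cdot uy)_u\ge\rho(1,y)-\delta_2>\delta_3$, so $\pi^-(g')\le\delta_3$ by \eqref{E:hyp}. Symmetrically, $\pi^+(1)\le\delta_3$. It follows that the first vertex $x_*$ of $q$ with $\pi^-(x_*)\le\delta_3+1$ exists and satisfies $\pi^+(x_*)\le\delta_3$. Split $q$ at $x_*$ into a path $q^-$ from $x_*$ back to $1$ and a path $q^+$ from $x_*$ to $g'$.

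Let $p^+$ be the translate of the steady geodesic for $v$ which runs from $uy$ to $g'$. Put $J=\lfloor\rho(1,v)/L\rfloor$ and $A'=2AL$. For $1\le k\le J$, let $\tau_k$ and $\sigma_k$ be the first times at which $\pi^+$ reaches $kL$ along $p^+$ and $q^+$ respectively. Both paths start with $\pi^+\le L$, so at these times $\pi^+\le kL+1$. Steadiness gives
$$\tau_k\le A'k,\qquad\len v\le A'(J+1).$$

Fix $M\ge\max\{4A',2A'/\eta\}$. Let $b$ be the least $k\in[1,J-1]$ such that $\tau_{k+1}-\tau_k\le M$ and $\sigma_{k+1}-\sigma_k\le M$, and put $t^+=\tau_b$ and $s^+=\sigma_b$. If there is no such $k$, put $b=J+1$, and let $t^+,s^+$ be the lengths of $p^+,q^+$. In both cases,
$$d\big(p^+(t^+),q^+(s^+)\big)\le R_M,\qquad t^+\le A'b,\qquad M(b-2)\le t^++s^+ .$$
The first inequality is Lemma \ref{L:cross} in the first case, and is trivial in the second. The third holds because each earlier index takes time more than $M$ on one of the two paths. Since $p^+$ is a geodesic, we also have
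$$\operatorname{length}(q^+)\ge s^++\len v-t^+-R_M.$$

Define $t^-,s^-$ in the same way from $\pi^-$, $q^-$ and the steady geodesic from $u$ to $1$. Put $t=t^-+t^+$ and $s=s^-+s^+$. The bound on the length of $q$ gives $s\le t+\ell+2R_M$. Therefore
$$t\le4A'+\frac{A'}M(t+s)\le4A'+\frac{A'}M(2t+\ell+2R_M).$$
By the choice of $M$, this yields $t\le8A'+\eta\ell+R_M$. Finally, $q^-(s^-)$ is within $t+R_M$ of $u$, and $q^+(s^+)$ is within $t+R_M$ of $uy$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:sites}(2)]
Let $(x_0,\dots,x_n)$ be a geodesic from $1$ to $g$. Put $\pi(x)=(x\cdot g)$ and $J=\rho(1,g)$. For $0\le j<J$, let $\tau_j$ be the first time at which $\pi\ge j$, and let $\tau_J=n$. Then $j\le\pi(x_{\tau_j})<j+1$, and the $\tau_j$ increase strictly.

Put $A=8/\theta$, and call $j$ \emph{good} if $|\tau_k-\tau_j|\le A|k-j|$ for all $k$. Every other index lies in an interval $[k,k']$ with $\tau_{k'}-\tau_k>A(k'-k)>0$. Such an interval contains at most $2(\tau_{k'}-\tau_k)/A$ integers. Passing to a subcover in which no point is covered more than twice, we see that at most $4n/A$ indices are not good. So at least $\theta n/2$ are good.

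Let $j$ be good, $u=x_{\tau_j}$ and $v=u^{-1}g$. The triangle inequality gives
$$(x\cdot g)_u\ge\pi(x)-\pi(u),\qquad(x\cdot1)_u\ge\pi(u)-\pi(x).$$
Apply the first to $x=x_{\tau_k}$ with $k=j+\lfloor t/A\rfloor$, for $t\le n-\tau_j$. Apply the second with $k=j-\lfloor t/A\rfloor$, for $t\le\tau_j$. Goodness ensures that $0\le k\le J$ and $|\tau_k-\tau_j|\le t$. It follows that both halves of the geodesic, read from $u$, are $A$-steady.

Given $h\in S_m$, choose connectors $f,f'$ with
$$(u^{-1}\cdot f),\quad(f^{-1}\cdot hf'),\quad((fh)^{-1}\cdot f'),\quad(f'^{-1}\cdot v)\ \le\ \delta_1.$$
This is possible because, by \eqref{E:conn}, each of the four conditions excludes at most $5$ of the $25$ pairs. For $y=fhf'$ we have $(f\cdot y)\ge\rho(1,f)-\delta_1>2\delta_3$. So $\rho(1,y)>2\delta_3$, and $(u^{-1}\cdot y)\le\delta_2$ by \eqref{E:hyp}. Symmetrically, $(y^{-1}\cdot v)\le\delta_2$. Lemma \ref{L:track} with $\ell=m+2D$ shows that $u$ is an $(S_m,\eta m+R+3D)$-site.
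\end{proof}

\section{Proof of the logarithm law}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{T:general}]
\emph{Upper bound.} Let $K=K_n=o(\log n)$, so that $|B_K|=n^{o(1)}$. Suppose that $\lambda_H<\nu<\lambda$. If $\cE_{H,K}(g)=m$, then $g$ has a factor in $W_m:=S_m\cap B_KHB_K$, and
$$|W_m|\le|B_K|^2|H\cap B_{m+2K}|\le n^{o(1)}\nu^m$$
uniformly in $m$. By Proposition \ref{P:upper},
$$P_n(\cE_{H,K}\ge\beta\log n)\le n^{1+o(1)}\sum_{m\ge\beta\log n}(m+1)(\nu/\lambda)^m=n^{1-\beta\log(\lambda/\nu)+o(1)}.$$
For $\beta>\alpha_H$ this tends to $0$ once $\nu$ is close enough to $\lambda_H$. Regularity was not used, and $K=0$ is allowed.

\emph{Choice of $K_n^0$.} Let $j=j(n)\to\infty$ so slowly that, for large $n$,
$$j\le\log n\qquad\text{and}\qquad R(1/j,1/j^2)\le(\log n)/j.$$
Put $K_n^0=2(\log n)/j$. By Proposition \ref{P:sites}, with probability tending to $1$, every geodesic from $1$ to $g_n$ has at least $n/2j=n^{1-o(1)}$ vertices which are $(S_m,K_n^0)$-sites for all $m\le j\log n$. In case (1), Proposition \ref{P:contr} gives the same conclusion with $K_n^0$ constant.

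\emph{Lower bound.} Let $H$ be regular and $0<\beta<\alpha_H$. Choose $m\sim\beta\log n$ satisfying \eqref{E:rich}, and put $W=H\cap S_m$. By Proposition \ref{P:lower}, the probability that some geodesic to $g_n$ fails to $K_n^0$-contain an element of $W$ is at most
$$o(1)+n^{-1+o(1)}(\lambda/\lambda_H)^m=o(1)+n^{\beta/\alpha_H-1+o(1)}\to0 .$$
Off this event, $\cE^{\min}_{H,K_n}(g_n)\ge m-2K_n^0=(\beta-o(1))\log n$. In case (2), Proposition \ref{P:gp} shows in the same way that $\cE_H(g_n)\ge m$ with probability tending to $1$.

If $H$ is merely infinite, take a sequence of $m$ satisfying \eqref{E:rich} and put $n=\lceil e^{m/\beta}\rceil$. The lower bound holds along these $n$. A diagonal argument, with $\beta\uparrow\alpha_H$, gives the required subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:raag} and Corollary \ref{C:mcg}]
Both kinds of group are acylindrically hyperbolic \cite{MO,Os} and have rapid decay. Right-angled Artin groups are torsion-free, and mapping class groups are virtually torsion-free. So the subgroups in question contain $\Z$, and they are regular by Lemma \ref{L:regular}. Apply Theorem \ref{T:general}, using part (2) for right-angled Artin groups.
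\end{proof}

\section{Growth series and the limit distribution}\label{S:series}

Let $G=\A(\Gamma)$ and $H=\A(\Lambda)$ be as in Theorem \ref{T:gumbel}, and put $r=1/\lambda$ and $\mu=\lambda_H$. The growth series of a subset $Y\subseteq G$ is $Y(t)=\sum_{y\in Y}t^{\len y}$.

Let $\Lambda_1,\dots,\Lambda_s$ be the components of $\Lambda^{op}$ whose groups have growth rate $\mu$. Let $\Lambda_0$ be the union of their vertex sets, and let $\Lambda'$ be the rest of $\Lambda$. Let $\Theta\supseteq\Lambda'$ be the link of $\Lambda_0$, that is, the set of vertices adjacent to every vertex of $\Lambda_0$. Put
$$H_0=\A(\Lambda_0),\qquad H'=\A(\Lambda'),\qquad Z=\A(\Theta),\qquad\Pi=\Lambda_0\cup\Theta,\qquad Q=\A(\Pi)=H_0\times Z .$$
By irreducibility, $\Pi$ is not all of $\Gamma$. Fix a vertex $a\notin\Pi$.

The spheres of $\A(\Lambda_i)$ have size asymptotic to $c_i\mu^m$ for some $c_i>0$. This is the theorem of \cite{GTT} recalled in the introduction, unless $\Lambda_i$ is a single vertex, in which case $c_i=2$. Hence $|H_0\cap S_m|\sim c_0m^{s-1}\mu^m$, where $c_0=c_1\cdots c_s/(s-1)!$. The constant in Theorem \ref{T:gumbel} is
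\begin{equation}\label{E:kappa}
\kappa_H=\frac{c_\Gamma\,c_0\,\Sigma}{(1-\mu/\lambda)\,Q(r)^2},\qquad\Sigma:=\sum_{z\in Z}r^{\len z}(\lambda/\mu)^{\cE_{H'}(z)} .
\end{equation}

\subsection{A renewal decomposition}
We now order the letters of a word, rather than its syllables, by the same rule as before. This is the \emph{heap} of the word \cite{Vi}; see \cite{AJ} for related decompositions of heaps. A word is geodesic if and only if no letter covers its own inverse in this order. In that case the heap depends only on the element $g$, and the geodesic words for $g$ are its linear extensions. So the factors of $g$ are given by the convex subsets of the heap. The \emph{label} of a letter is its vertex.

A \emph{cut} is a letter $a$, with exponent $+1$, which is comparable with all other letters. Let $\cF$ be the set of elements which do not have $e_aa\bar e_a$ as a factor, in the notation of Section \ref{S:gp} with $s_b=b$.

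\begin{lemma}\label{L:gap}
The growth rate of $\cF$ is less than $\lambda$. So is that of every proper special subgroup.
\end{lemma}

\begin{proof}
By Proposition \ref{P:gp}, $P_n(\cF)\le C/n$. Since $|S_n|\le C\lambda^n$, some $n$ has $|\cF\cap S_n|<\lambda^n$. The set $\cF$ is closed under taking factors, so $|\cF\cap S_n|$ is submultiplicative, and the first claim follows. Proper special subgroups lie in $\cF$, because $e_a$ involves every vertex.
\end{proof}

In particular, $\mu<\lambda$ and $Q(r)<\infty$. Writing $z=z_1h'z_2$, with $h'$ a longest factor in $H'$, we get $\Sigma\le Z(r)^2H'(1/\mu)$. This is finite, because $H'$ is trivial or has growth rate less than $\mu$.

Consider the following sets, where the displayed words are required to be geodesic:
\begin{itemize}
\item $\mathcal N$: the elements with no cut;
\item $\mathcal I$: the $x$ such that the last letter of $xa$ is its only cut;
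\item $\mathcal M$: the $x$ such that the first and last letters of $axa$ are its only cuts;
\item $\mathcal T$: the $x$ such that the first letter of $ax$ is its only cut.
\end{itemize}
Splitting at the cuts writes each $g\notin\mathcal N$ uniquely as
$$g=x_0\,a\,x_1\,a\cdots a\,x_l,\qquad x_0\in\mathcal I,\quad x_1,\dots,x_{l-1}\in\mathcal M,\quad x_l\in\mathcal T .$$
Conversely, in any such product the displayed letters $a$ are comparable with all letters. So no covering relation jumps over one of them, the word is geodesic, and these letters are exactly its cuts. With $N(t)=\mathcal N(t)$, $I(t)=t\,\mathcal I(t)$, $M(t)=t\,\mathcal M(t)$ and $T(t)=\mathcal T(t)$, we obtain
\begin{equation}\label{E:renewal}
G(t)=N(t)+\frac{I(t)T(t)}{1-M(t)} .
\end{equation}

The middle letter of a factor $e_aa\bar e_a$ is always a cut, so the four sets lie in $\cF$. By Lemma \ref{L:gap}, their series converge on a disc $|t|\le r_1$ with $r_1>r$. Since $G(t)$ has radius of convergence $r$, we must have $M(r)=1$. The identity belongs to $\mathcal M$, so $M$ has a nonzero linear term. Hence, after shrinking $r_1$, the only zero of $1-M$ in $|t|\le r_1$ is the simple zero $r$. Put $\bar m=rM'(r)$, so that $c_\Gamma=I(r)T(r)/\bar m$.

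A convex set with labels in $\Lambda$ contains no cut, and so it lies between two consecutive cuts or beyond the extreme ones. Thus $\cE_H(g)=\max_i\cE_H(x_i)$. Let the subscript $E$ denote restriction to elements with $\cE_H<E$. Then \eqref{E:renewal} also holds for $G_E,N_E,I_E,M_E,T_E$. Put
$$q_E:=M(r)-M_E(r).$$

\begin{lemma}\label{L:pole}
As $\min\{n,E\}\to\infty$,
$$P_n(\cE_H<E)=(1+o(1))\exp\big(-(1+o(1))\,n\,q_E/\bar m\big).$$
\end{lemma}

\begin{proof}
We argue as in \cite[\S4.1]{QT}. The four restricted series converge uniformly on $|t|\le r_1$ to the unrestricted ones. By Rouch\'e's theorem, for large $E$ the function $1-M_E$ has a single zero $r_E$ in this disc. It is real, and $r\le r_E\to r$. By the residue theorem, the $n$th coefficient of $G_E$ is $c_Er_E^{-n}+O(r_1^{-n})$, uniformly in large $E$, where
$$c_E=\frac{I_E(r_E)T_E(r_E)}{r_EM_E'(r_E)}\to c_\Gamma.$$
So the probability is $(1+o(1))(r/r_E)^n$. Finally, $q_E=M_E(r_E)-M_E(r)\sim(r_E-r)M'(r)$, which gives $\log(r_E/r)\sim q_E/\bar m$.
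\end{proof}

\subsection{The weight of a long excursion}
Long factors lying in different cosets of $H$ can share letters, and we must avoid counting them twice.

\begin{proposition}\label{P:tail}
As $E\to\infty$, $\ q_E/\bar m\sim\kappa_HE^{s-1}(\mu/\lambda)^E$.
\end{proposition}

\begin{proof}
For an integer $E$, put $w(E)=\sum r^{\len h}$, summed over $h\in H_0$ with $\len h\ge E$. Then
\begin{equation}\label{E:w}
w(E)\sim\frac{c_0E^{s-1}(\mu/\lambda)^E}{1-\mu/\lambda},\qquad\frac{w(E-j)}{w(E)}\to(\lambda/\mu)^j,\qquad\frac{w(E-j)}{w(E)}\le C(\lambda/\mu)^j,
\end{equation}
where the limit is for fixed $j$, and the inequality holds for all $E\ge1$ and $j\ge0$.

An \emph{$E$-decomposition} of $x$ is an expression $x=uhzv$, with lengths adding, such that:
\begin{itemize}
\item $h\in H_0$, $z\in Z$ and $\len h+\cE_{H'}(z)\ge E$;
\item no maximal letter of $u$, and no minimal letter of $v$, has its label in $\Pi$.
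\end{itemize}
An element $x$ has an $E$-decomposition if and only if $\cE_H(x)\ge E$. Indeed, given an $E$-decomposition, $h$ commutes with $z$, so $h$ times any factor of $z$ is a factor of $x$. Conversely, a factor in $H$ can be enlarged by absorbing letters with labels in $\Pi$ on both sides for as long as possible.

Write $h=h_1\cdots h_s$ with $h_i\in\A(\Lambda_i)$. Call $h$ \emph{typical} if, for every $i$, we have $\len{h_i}\ge2\sqrt E$ and every factor of $h_i$ of length at least $\sqrt E$ involves all the vertices of $\Lambda_i$. An $E$-decomposition with $h$ typical is called a \emph{mark}.

\smallskip
\emph{Step 1: for fixed $j$, the atypical $h$ contribute $o(w(E))$ to $w(E-j)$.}
Consider $h$ of length $m\ge E-j$, with $E$ large. Those with a component shorter than $2\sqrt E$ number $O(\sqrt E\,m^{s-2}\mu^m)$, and there are none if $s=1$. A long factor of $h_i$ can miss a vertex only if $\Lambda_i$ has at least two vertices. In that case, Lemma \ref{L:gap} applied to $\A(\Lambda_i)$ bounds the number of such $h$ by $O(m^s\mu^m\vartheta^{\sqrt E})$, for some $\vartheta<1$. Multiplying by $r^m$ and summing gives the claim.

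\smallskip
\emph{Step 2: counting marks.}
Let $\Phi_E(t)=\sum t^{\len h+\len z}$, summed over the pairs $(h,z)$ with $h$ typical and $\len h+\cE_{H'}(z)\ge E$. By Step 1, \eqref{E:w} and dominated convergence,
$$\Phi_E(r)\sim\Sigma\,w(E).$$

Take such a pair, and any $u,v$ satisfying the condition on extremal letters. We check that $uhzv$ is geodesic. Otherwise it contains a letter and its inverse, separated only by letters with adjacent labels. By symmetry we may assume that the first lies in $u$. It is maximal in $u$, so its label is not in $\Pi$, and the second lies in $v$. But then the label is adjacent to all of $\Lambda_0$, so it lies in $\Theta$, a contradiction.

The admissible $u$ are the shortest representatives of the cosets $uQ$. Their growth series is $G(t)/Q(t)$, and the same holds for $v$. Therefore
\begin{equation}\label{E:marks}
\sum_{g\in G}\#\{\text{marks of }g\}\,t^{\len g}=\frac{G(t)^2}{Q(t)^2}\,\Phi_E(t).
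\end{equation}

Since $a\notin\Pi$, the marks of $g=x_0a\cdots ax_l$ correspond bijectively to the marks of the pieces $x_i$. Let a tilde denote a series weighted by the number of marks. The left side of \eqref{E:marks} equals
$$\widetilde N+\frac{\widetilde IT+I\widetilde T}{1-M}+\frac{IT\widetilde M}{(1-M)^2}.$$
A prefix of a heap is determined by the number of letters with each label, so the number of marks of $x$ is at most polynomial in $\len x$. Hence the weighted series converge beyond $r$. Comparing the double poles at $t=r$, we find
$$\frac{\widetilde M(r)}{\bar m}=\frac{c_\Gamma\,\Phi_E(r)}{Q(r)^2}\sim\frac{c_\Gamma\Sigma}{Q(r)^2}\,w(E).$$
In view of \eqref{E:w} and \eqref{E:kappa}, it remains to show that $q_E-\widetilde M(r)=o(w(E))$.

\smallskip
\emph{Step 3: a mark $x=uhzv$ with $\len u+\len z+\len v\le\sqrt E$ is the only mark of $x$.}
Let $u^*h^*z^*v^*$ be any mark of $x$. At least $\sqrt E$ letters of $h_i^*$ lie in $h$, and hence in $h_i$. The letters common to $h_i^*$ and $h_i$ form a convex set, so they form a factor of $h_i$, which involves all of $\Lambda_i$. Thus the set $Y$ of letters common to $h$ and $h^*$ carries every label in $\Lambda_0$.

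Each maximal letter of $u$ has its label outside $\Pi$, so it lies below some letter of $Y$. Conversely, a letter with label outside $\Pi$ which lies below a letter of $Y$ belongs to $u$. So $u$ is the smallest prefix containing all such letters. The same description applies to $u^*$, whence $u=u^*$. Symmetrically $v=v^*$, and the two marks coincide.

\smallskip
\emph{Step 4: conclusion.}
An element $x\in\mathcal M$ has weight $r^{\len x+1}$. This weight is counted once in $q_E$ if $x$ has an $E$-decomposition, and it is counted once for each mark in $\widetilde M(r)$. In any $E$-decomposition of $x$ we have $u,v\in\cF$. By Step 3,
$$|q_E-\widetilde M(r)|\le\sum_{u,v\in\cF,\ z\in Z}r^{\len u+\len z+\len v}\,\epsilon_E(u,z,v).$$
Here $\epsilon_E(u,z,v)$ is the sum of $r^{\len h}$ over those $h\in H_0$ with $\len h\ge E-\cE_{H'}(z)$ for which either $h$ is atypical or $\len u+\len z+\len v>\sqrt E$. For each fixed triple, $\epsilon_E/w(E)\to0$ by Step 1. Also $\epsilon_E/w(E)\le C(\lambda/\mu)^{\cE_{H'}(z)}$ by \eqref{E:w}. Since $\cF(r)^2\,\Sigma<\infty$, dominated convergence completes the proof.
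\end{proof}

\begin{proof}[Proof of Theorem \ref{T:gumbel}]
The function $e^{-(1+\epsilon)x}$ tends to $e^{-x}$ uniformly in $x\ge0$ as $\epsilon\to0$. So, by Lemma \ref{L:pole} and Proposition \ref{P:tail}, the difference in the statement is as small as we like for $n,E\ge E_0$, provided $E_0$ is large. For each $E<E_0$ both terms tend to $0$ as $n\to\infty$; for the probability, compare with $E=E_0$. This proves the uniform convergence.

If $E=\alpha_H(\log n+(s-1)\log\log n)+x$ with $x$ bounded, then $nE^{s-1}(\mu/\lambda)^E\sim\alpha_H^{s-1}(\mu/\lambda)^x$. This gives tightness.

Finally, suppose that $\Lambda$ is a clique with $k$ vertices. Then $\mu=1$, $s=k$, $c_0=2^k/(k-1)!$, and $H'$ is trivial. So $\Sigma=Z(r)$ and $Q(r)=\big(\frac{1+r}{1-r}\big)^kZ(r)$. Chiswell's formula \cite{Chi} reads $1/Z(t)=p(-2t/(1+t))$, where $p(x)=\sum_\Delta x^{|\Delta|}$ is summed over the cliques $\Delta$ of $\Theta$, including the empty one. Substituting in \eqref{E:kappa} gives the stated value of $\kappa_H$.
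\end{proof}

\end{document}
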